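\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal rates of convergence in relative entropy\\ for quantum systems in the mean field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
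\maketitle

\begin{abstract}
We study $N$ quantum particles with a bounded mean field interaction, starting from a mixed product state. The relative entropy of $k$ of them with respect to the tensor power of the Hartree solution is known to be $O(k/N)$, whereas for classical diffusions Lacker found the sharp order $(k/N)^2$. We determine the quantum rate. Under a commutator condition we prove the bound $O((k/N)^\alpha)$ for all $k\le N$, provided that a single collision produces a state of bounded R\'enyi divergence of order $\alpha\in(1,2]$ from the Hartree state. The exponent is optimal for every $\alpha$. Thus the classical rate holds if $\alpha=2$, but it fails for some real analytic pair potentials on the circle. For open systems with finitely many levels it holds whenever the Hartree state is invertible.
\end{abstract}

\section{Introduction}

We study $N\ge2$ particles with a separable one-particle Hilbert space $\fh$ and Hamiltonian
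\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N h_j+\frac1{N-1}\sum_{1\le i<j\le N}W_{ij}\qquad\text{on }\fh^{\otimes N}.
\end{equation}
Here $h$ is self-adjoint, and $W$ is a bounded self-adjoint operator on $\fh\otimes\fh$ which commutes with the exchange of the two factors. The main example is $h=-\Delta$ and $W=v(x-y)$. Given a density matrix $\gamma_0$ on $\fh$, the state of the system is the solution of
\begin{equation}\label{eq:many}
\partial_t\Gamma_{N,t}=-\ii[H_N,\Gamma_{N,t}]+\sum_{j=1}^N\cD_j\Gamma_{N,t},\qquad \Gamma_{N,0}=\gamma_0^{\otimes N}.
\end{equation}
In the \emph{closed case} $\cD=0$. In the \emph{open case} $\fh$ is finite-dimensional and $\cD$ is a Lindblad generator, that is, $(\e^{t\cD})_{t\ge0}$ is a semigroup of quantum channels on one particle.

Let $\Gamma^{(k)}_{N,t}:=\Tr_{k+1,\dots,N}\Gamma_{N,t}$. Replacing $\Gamma^{(2)}_{N,t}$ by a product in the equation for $\Gamma^{(1)}_{N,t}$ gives the Hartree equation
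\begin{equation}\label{eq:hartree}
\partial_t\gamma_t=-\ii[h+W^{\gamma_t},\gamma_t]+\cD\gamma_t,\qquad W^\gamma:=\Tr_2\big(W(1\otimes\gamma)\big).
\end{equation}
Since $W$ is bounded, it has a unique global mild solution. In the closed case $\gamma_t=u_t\gamma_0u_t^*$, where $u_t$ is the unitary propagator of $h+W^{\gamma_t}$. We want to know the size of
\begin{equation}\label{eq:Dnk}
D_{N,k}(t):=D\big(\Gamma^{(k)}_{N,t}\,\big\|\,\gamma_t^{\otimes k}\big),\qquad D(\rho\|\sigma):=\Tr\rho(\log\rho-\log\sigma).
\end{equation}

Two heuristic arguments give different answers. Each pair among the $k$ particles carries a correlation of size $1/N$, and the relative entropy is quadratic near its minimum. This suggests the order $(k/N)^2$. On the other hand, with probability of order $k/N$ one of the $k$ particles is scattered by one of the remaining ones. If it lands in a state which is very unlikely under $\gamma_t$, this event contributes linearly to the entropy. This suggests the order $k/N$. We will see that every exponent between $1$ and $2$ occurs.

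The derivation of \eqref{eq:hartree} in the closed case goes back to \cite{Sp}. For rates in trace norm we refer to \cite{RS}, \cite{Pi}, \cite{KP}, \cite{CLS}, and for mixed states to \cite{An}, \cite{PPS}, \cite{LW}. For classical systems, the entropy method of Jabin and Wang \cite{JW} bounds the analogue of \eqref{eq:Dnk} by $Ck/N$. Lacker \cite{La} discovered that for interacting diffusions the correct order is $(k/N)^2$; see \cite{LL}, \cite{HR}, \cite{Z} for extensions. The entropy method was recently carried over to quantum systems by Guo, Liang and Wang \cite{GLW} and by Amini and Chalal \cite{AC}. It gives $D_{N,k}(t)\le Ck/N$. As far as we know, it has remained open whether Lacker's theorem has a quantum counterpart. We answer this question here. A detailed comparison with these works follows the main results.

\subsection{General assumptions and their verification}

We write $\|\cdot\|$ for operator and Hilbert space norms and $\|\cdot\|_r$ for Schatten norms. Throughout,
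\[
\alpha\in(1,2],\qquad s:=\frac12-\frac1{2\alpha}\in\Big(0,\frac14\Big].
\]
For an injective density matrix $\gamma$, let $\Pi_n(\gamma)$ be its spectral projection for $[1/n,1]$. For $Z\ge0$ set
\[
\|Z\|_{\alpha,\gamma}:=\sup_n\big\|\gamma^{-s}\Pi_n(\gamma)Z\Pi_n(\gamma)\gamma^{-s}\big\|_\alpha .
\]
In finite dimension this is $\|\gamma^{-s}Z\gamma^{-s}\|_\alpha$. If $\Tr Z=1$, then $\frac{\alpha}{\alpha-1}\log\|Z\|_{\alpha,\gamma}$ is the sandwiched R\'enyi divergence of order $\alpha$. Note that $\|\gamma\|_{\alpha,\gamma}=1$.

Fix $T>0$. In the closed case we take $\gamma_0$ injective and assume that there is $C_*<\infty$ such that the following conditions hold for all $t\in[0,T]$.
\begin{itemize}[leftmargin=3.2em]
\item[(LC)] For all $n$, with $\Pi_n=\Pi_n(\gamma_t)$,
\[
\big\|[\log\gamma_t\otimes1,(\Pi_n\otimes1)W(\Pi_n\otimes1)]\big\|\le C_*.
\]
\item[(R$_\alpha$)] For all density matrices $\nu$ on $\fh$,
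\[
\big\|\Tr_2\big(W(\gamma_t\otimes\nu)W\big)\big\|_{\alpha,\gamma_t}\le C_*.
\]
\end{itemize}
Condition (LC) says that $[\log\gamma_t\otimes1,W]$ is bounded. Commutator bounds of this kind also underlie \cite{GLW}. The operator in (R$_\alpha$) is the unnormalized state of a particle after one collision with a partner in the state $\nu$. Both conditions can be checked on the initial data.

\begin{theorem}\label{thm:data}
Let $\fh=L^2(\R^d)$ or $L^2(\T^d)$, where $\T=\R/2\pi\Z$. Let $W=v(x-y)$ with $v$ real, even, bounded and continuous, and write $v_y:=v(\cdot-y)$. Suppose that there is a positive operator $\omega$, commuting with all $\e^{\ii th}$, such that for some $c>0$
\begin{equation}\label{eq:data}
c\,\omega\le\gamma_0\le c^{-1}\omega,\qquad \sup_y\|\omega^{-s}v_y\,\omega^{s}\|<\infty .
\end{equation}
Then {\rm(LC)} and {\rm(R$_\alpha$)} hold for every $T>0$.
\end{theorem}

The proof is given in Appendix \ref{app:data}. The second bound in \eqref{eq:data} holds in each of the following situations:
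\begin{itemize}[itemsep=0mm]
\item $h=-\Delta$ on $\T^d$, $\omega=\e^{-\beta\sqrt{1-\Delta}}$, and $\sum_n|\hat v(n)|\e^{s\beta|n|}<\infty$;
\item $h=-\Delta$ on $\T^d$, $\omega=(1-\Delta)^{-M}$ with $M>d/2$, and $\sum_n|\hat v(n)|(1+|n|^2)^{sM}<\infty$;
\item $h=-\Delta+x^2$ on $\R^d$, $\omega=h^{-M}$ with $M>d$, and $v$ has bounded derivatives of all orders.
\end{itemize}
In the first two one estimates each Fourier mode of $v$. In the third, $v_y$ is uniformly bounded on the domains of the integer powers of $h$, and one interpolates.

\subsection{Main results}

\begin{theorem}[Closed case]\label{thm:closed}
Let $\cD=0$ and assume {\rm(LC)} and {\rm(R$_\alpha$)}. There is a constant $C$, depending only on $T$, $\|W\|$, $C_*$ and $\alpha$, such that for all $N\ge2$, $1\le k\le N$ and $t\in[0,T]$
\begin{equation}\label{eq:closed}
D_{N,k}(t)\le C\Big(\frac kN\Big)^{\alpha}.
\end{equation}
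\end{theorem}

\begin{theorem}[Open case]\label{thm:open}
Let $\dim\fh<\infty$, let $\cD$ and $\gamma_0$ be arbitrary, and let $\lambda>0$. There is a constant $C$, depending only on $T$, $\|W\|$ and $\lambda$, such that for all $N\ge2$, $1\le k\le N$ and all $t\in[0,T]$ with $\gamma_t\ge\lambda$
\begin{equation}\label{eq:open}
D_{N,k}(t)\le C\Big(\frac kN\Big)^{2}.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Let $\cD=0$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Suppose that $W-W^{\gamma_0}\otimes1-1\otimes W^{\gamma_0}$ does not commute with $\gamma_0\otimes\gamma_0$. Then there are $c,t_0>0$ such that for all $2\le k\le N$ and $t\in[0,t_0]$
\[
D_{N,k}(t)\ge c\,t^2\Big(\frac kN\Big)^2 .
\]
\item Let $\fh=L^2(\T)$, $h=-\Delta$ and $W=v(x-y)$ with
\[
v(x)=\sum_{n\ne0}\e^{-a|n|}\e^{\ii nx},\qquad a>0 .
\]
Let $\gamma_0$ be diagonal in the Fourier basis, with eigenvalues $0<\lambda_n\le C_0\e^{-\beta|n|}$, where $\beta>4a$. Set $\alpha_*:=\beta/(\beta-2a)\in(1,2)$. For every $t>0$ with $t\notin\pi\Z$ there is $c\in(0,1)$ such that
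\begin{equation}\label{eq:lower}
D_{N,k}(t)\ge c\Big(\frac kN\Big)^{\alpha_*}\Big(\log\frac Nk\Big)^{-9}\qquad\text{whenever }1\le k\le cN .
\end{equation}
If $\gamma_0$ is a multiple of $\e^{-\beta\sqrt{1-\Delta}}$, then {\rm(LC)} and {\rm(R$_\alpha$)} hold for every $\alpha<\alpha_*$, so that
\[
D_{N,k}(t)=\Big(\frac kN\Big)^{\alpha_*+o(1)}\qquad\text{as }k/N\to0 .
\]
\end{enumerate}
\end{theorem}

The upper bounds have a statistical meaning. Suppose that the experiment is repeated independently and that $k$ particles are kept from each run. Then at least of order $(N/k)^\alpha$ runs are needed to detect a deviation from Hartree theory, whatever joint measurement is made.

\begin{corollary}\label{cor:test}
Assume the hypotheses of Theorem \ref{thm:closed}, or those of Theorem \ref{thm:open} with $\alpha=2$. For every $n\ge1$ and every bounded operator $A$ on $\fh^{\otimes kn}$,
\[
\Big|\Tr A\Big(\big(\Gamma^{(k)}_{N,t}\big)^{\otimes n}-\gamma_t^{\otimes kn}\Big)\Big|\le\sqrt{2Cn}\,\Big(\frac kN\Big)^{\alpha/2}\|A\| .
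\]
\end{corollary}

\begin{proof}
The relative entropy of the two states is $nD_{N,k}(t)$. Apply Pinsker's inequality $\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=\arabic*),leftmargin=1.4em,itemsep=0mm]
\item Since $\alpha_*$ can be any number in $(1,2)$, Theorem \ref{thm:lower} shows that the exponent in \eqref{eq:closed} cannot be increased for any $\alpha\in(1,2]$.
\item The Maxwellian state, a multiple of $\e^{\Delta}$, satisfies the hypothesis of part (2) for every $\beta$. For this state and the real analytic potential above, no bound $C(k/N)^{1+\varepsilon}$ with $\varepsilon>0$ holds.
\item We compare with \cite{GLW} and \cite{AC}, the closest earlier works. Both prove $D_{N,N}(t)\le C$, and the bound $Ck/N$ follows by superadditivity. The first paper treats closed systems with Lipschitz potentials. Both treat finite-dimensional open systems with $\gamma_0>0$, and in that situation $\gamma_t$ is bounded below on $[0,T]$, see \cite[Proposition 1]{AC}. For product data, Theorem \ref{thm:open} therefore replaces their rate by the optimal one with no further hypothesis. It also allows a pure $\gamma_0$ which the dissipation makes invertible. In the closed case a further hypothesis is unavoidable, because the state $\e^{-\sqrt{1-\Delta}}$ in Theorem \ref{thm:lower} is one of the examples of \cite{GLW}. Unlike these papers, we do not treat correlated initial data.
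\item In \cite{PPS} the trace distance between $\Gamma^{(k)}_{N,t}$ and $\gamma_t^{\otimes k}$ is bounded by $Ck^2/N$. For closed finite-dimensional systems with $\gamma_0>0$ and fixed $k$, this already gives $D_{N,k}=O(N^{-2})$. The estimates there are effective for $k\lesssim\sqrt N$, while ours cover all $k\le N$. In infinite dimension, \eqref{eq:lower} with $k=1$ shows that the entropy need not be comparable to the square of the trace distance.
\item The proof in \cite{La} uses conditional laws and nondegenerate noise, and neither is available here. We use instead the counting of excited particles introduced in \cite{Pi}, \cite{KP}. It was applied to purifications of mixed states in \cite{An}, \cite{LW}. We regard the $k$ observed particles and the other $N-k$ as two species; the counting estimates for the interaction between two species appear in \cite{MO}, \cite{AHH}. The new part is the passage from such estimates to the entropy, with constants independent of $k$ and of the dimension, together with the lower bounds.
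\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:closed} and \ref{thm:open}}

We first set up a model which covers both cases and expand its dynamics in powers of
\[
\theta:=k/N .
\]
Next we bound the entropy by three terms. These are then estimated separately in the closed and in the open case.

\subsection{Counting excitations.}\label{sec:count}

Let $\fk=\fh\otimes\fe$ with an auxiliary Hilbert space $\fe$. Let $\varphi\in\fk$ be a unit vector whose reduced density matrix on $\fh$ is $\gamma$. On $\fk^{\otimes N}$ we define
\[
\Omega:=\varphi^{\otimes N},\qquad p_j:=|\varphi\rangle\langle\varphi|_j,\qquad q_j:=1-p_j,\qquad \cN:=\sum_{j=1}^Nq_j .
\]
A bounded one-body operator $b$ is called \emph{centered} if $\langle\varphi,b\varphi\rangle=0$. A bounded two-body operator $w$ is called centered if $p_1wp_1=p_2wp_2=0$. For $I,J\subset[N]:=\{1,\dots,N\}$ we write
\[
b(I):=\sum_{i\in I}b_i,\qquad w(I,J):=\sum_{i\in I,\ j\in J,\ i\ne j}w_{ij}.
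\]

Let $w_\tau$, $\tau\in[0,T]$, be centered, self-adjoint, exchange symmetric, uniformly bounded and piecewise strongly continuous. Define unitaries $U_J(\tau)$ by
\[
\ii\partial_\tau U_J=G_JU_J,\qquad U_J(0)=1,\qquad G_J(\tau):=\frac{w_\tau(J,J)}{2(N-1)} .
\]
We omit the index when $J=[N]$. Let $K:=\{1,\dots,k\}$. We identify a vector $\Phi$ with a Hilbert--Schmidt matrix $\hat\Phi$, whose rows are indexed by the $\fh$-factors of the particles in $K$ and whose columns are indexed by all other factors. Then $\varrho[\Phi]:=\hat\Phi\hat\Phi^*$ is the reduced density matrix of $\Phi$ on $\fh^{\otimes k}$. We will estimate $D(\rho\|\sigma)$ for
\[
\rho:=\varrho[U(t)\Omega],\qquad \sigma:=\varrho[\Omega]=\gamma^{\otimes k}.
\]

To connect this with \eqref{eq:many}, let $E_iM$ denote the expectation of a two-body operator $M$ in the state $\varphi$ of its $i$-th factor, regarded again as a two-body operator. Then $M^\circ:=(1-E_1)(1-E_2)M$ is centered and $\|M^\circ\|\le4\|M\|$. If $M$ is exchange symmetric and $E_2M=M'\otimes1$, then
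\begin{equation}\label{eq:center}
\frac1{N-1}\sum_{i<j}M_{ij}=\frac1{N-1}\sum_{i<j}M^\circ_{ij}+\sum_iM'_i+\text{constant}.
\end{equation}
In the closed case we take $\fe=\fh$, let $\varphi$ be a purification of $\gamma=\gamma_0$, and set
\begin{equation}\label{eq:wclosed}
W_\tau:=(u_\tau^*)^{\otimes2}\,W\,u_\tau^{\otimes2},\qquad w_\tau:=W_\tau^\circ .
\end{equation}
These operators act trivially on $\fe$. In the interaction picture with respect to $\sum_jh_j$ all generators are bounded, and \eqref{eq:center} shows that $\e^{-\ii tH_N}=u_t^{\otimes N}U(t)$ up to a phase. Hence $D_{N,k}(t)=D(\rho\|\sigma)$. The open case is brought into this form in Section \ref{sec:open}.

In this subsection, constants depend only on $T$, on $\sup_\tau\|w_\tau\|$ and on displayed indices. For $m\ge0$ let $\|\Phi\|_{(m)}:=\|(\cN+1)^m\Phi\|$. We write $M\prec\varepsilon$ if, for some fixed $r$ and all $m$,
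\[
\|M\Phi\|_{(m)}+\|M^*\Phi\|_{(m)}\le C_m\,\varepsilon\,\|\Phi\|_{(m+r)} .
\]
Clearly $M\prec\varepsilon$ and $M'\prec\varepsilon'$ imply $MM'\prec\varepsilon\varepsilon'$. The next two lemmas are versions of standard estimates, compare \cite{RS}, \cite{MPP}. We need them without permutation symmetry.

\begin{lemma}\label{lem:count}
Let $b$ and $w$ be centered, and let $P_n$ be the projection onto $\{\cN\le n\}$. Then
\begin{equation}\label{eq:block}
\|P_nb(I)P_n\|\le2\|b\|\sqrt{n|I|},\qquad \|P_nw(I,J)P_n\|\le4\|w\|\,n\sqrt{|I||J|}.
\end{equation}
Moreover, $b(I)\prec\|b\|\sqrt{|I|}$, $w(I,J)\prec\|w\|\sqrt{|I||J|}$ and $U_J(\tau)\prec1$.
\end{lemma}

\begin{proof}
Centering gives $b_i=b_iq_i+q_ib_ip_i$ and
\[
w_{ij}=w_{ij}q_iq_j+q_jw_{ij}p_jq_i+q_iw_{ij}p_iq_j+q_iq_jw_{ij}p_ip_j .
\]
For a unit vector $\Phi$ in the range of $P_n$, the Cauchy--Schwarz inequality gives
\[
\sum_{i\in I}\|q_i\Phi\|\le\sqrt{n|I|},\qquad \sum_{i\in I,\,j\in J}\|q_iq_j\Phi\|\le n\sqrt{|I||J|}.
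\]
Taking matrix elements between two such vectors proves \eqref{eq:block}. The bounds on $b(I)$ and $w(I,J)$ follow, because these operators change $\cN$ by at most two. Finally, let $\Phi_n$ be the component of $U_J(\tau)\Phi$ with $\cN=n$. By \eqref{eq:block},
\[
\big|\partial_\tau\|U_J\Phi\|_{(m)}^2\big|\le\sum_{|n-n'|\le2}\big|(n+1)^{2m}-(n'+1)^{2m}\big|\,|\langle\Phi_{n'},G_J\Phi_n\rangle|\le C_m\|U_J\Phi\|_{(m)}^2 .
\]
Gronwall's inequality, used in both directions of time, bounds $U_J$ and $U_J^*$.
\end{proof}

For centered $b$ define the one-body operator $L_\tau b$ by $1\otimes L_\tau b:=E_1\big(\ii[w_\tau,b\otimes1]\big)$. It is centered, and $\|L_\tau b\|\le2\|w_\tau\|\|b\|$.

\begin{lemma}\label{lem:linear}
Fix $J\subset[N]$ and put $F_\tau(b):=U_J(\tau)^*b(J)U_J(\tau)\Omega$. For centered $b$ and $t\le T$,
\begin{equation}\label{eq:linear}
\Big\|F_t(b)-b(J)\Omega-\frac{|J|-1}{N-1}\int_0^tF_\tau(L_\tau b)\dd\tau\Big\|\le C\|b\|,
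\end{equation}
and $|\langle\Omega,F_t(b)\rangle|\le C\|b\|$.
\end{lemma}

\begin{proof}
The two-body operator $w':=\ii[w_\tau,b\otimes1]-1\otimes L_\tau b$ is centered, and
\[
\ii[G_J,b(J)]=\frac{|J|-1}{N-1}\,(L_\tau b)(J)+\frac{w'(J,J)}{N-1}.
\]
The last term is $\prec\|b\|$ by Lemma \ref{lem:count}, so integration in time gives \eqref{eq:linear}. Let $f(t)$ be the supremum of $|\langle\Omega,F_t(b)\rangle|$ over centered $b$ with $\|b\|\le1$. Since $\langle\Omega,b(J)\Omega\rangle=0$, we get $f(t)\le C+C\int_0^tf$. Hence $f\le C$.
\end{proof}

For the rest of Section 2 we take $J:=[N]\setminus K$ and write $\Omega=\Omega_K\otimes\Omega_J$. Then
\[
G=G_J+G_K+G_{KJ},\qquad G_{KJ}:=\frac{w_\tau(K,J)}{N-1}\prec\theta^{1/2},\qquad G_K\prec\theta .
\]
We remove the motion of the unobserved particles by setting $X(t):=U_J(t)^*U(t)-1$. With $B:=U_J^*(G_K+G_{KJ})U_J\prec\theta^{1/2}$, Duhamel's formula reads
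\begin{equation}\label{eq:duhamel}
X(t)=-\ii\int_0^tB\,U_J^*U\dd\tau .
\end{equation}
Therefore $X=X_1+X_2$, where
\begin{equation}\label{eq:X12}
X_1:=-\ii\int_0^tU_J^*G_{KJ}U_J\dd\tau,\qquad X_2:=-\ii\int_0^t(G_K+BX)\dd\tau ,
\end{equation}
and
\begin{equation}\label{eq:orders}
X\prec\theta^{1/2},\qquad X_1\prec\theta^{1/2},\qquad X_2\prec\theta .
\end{equation}
Let $\eta\in\fk^{\otimes k}$ be the partial scalar product of $X\Omega$ with $\Omega_J$. Since $U_J$ acts only on factors which are traced out, $\rho=\varrho[\Omega+X\Omega]$. Thus
\begin{equation}\label{eq:rho}
\rho=\sigma+R+R^*+\varrho[X\Omega],\qquad R:=\hat\eta\,\hat\Omega_K^* .
\end{equation}

The vector $\eta$ is smaller than \eqref{eq:orders} suggests. Let $\rho_j(\tau)$ be the reduced density matrix on $\fk$ of particle $j$ in the state $U_J(\tau)\Omega$, and set $d_\tau:=\sum_{j\in J}(\rho_j(\tau)-|\varphi\rangle\langle\varphi|)$. For bounded $A$ we have $\Tr(d_\tau A)=\langle\Omega,F_\tau(A-\langle\varphi,A\varphi\rangle)\rangle$, so Lemma \ref{lem:linear} gives $\|d_\tau\|_1\le C$. Since $w_\tau$ is centered, the contribution of $X_1$ to $\eta$ is $b_0(K)\Omega_K$, with the centered operator
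\begin{equation}\label{eq:b0}
b_0:=-\frac{\ii}{N-1}\int_0^t\Tr_2\big(w_\tau(1\otimes d_\tau)\big)\dd\tau,\qquad \|b_0\|\le\frac CN .
\end{equation}
Together with $X_2\prec\theta$ this gives
\begin{equation}\label{eq:eta}
\|\eta\|_{(m)}\le C_m\theta .
\end{equation}

\subsection{From excitations to entropy.}\label{sec:entropy}

We use the following facts from \cite{OP}. The relative entropy is convex, decreases under partial traces and is jointly lower semicontinuous in trace norm. For bounded self-adjoint $A$ it satisfies
\begin{equation}\label{eq:variational}
D(\mu\|\sigma)\ge\Tr\mu A-\log\Tr\sigma\e^A .
\end{equation}
In the rest of this subsection $\fk$ is finite-dimensional and $\gamma>0$. For density matrices $\mu$ we have, by \cite{MDSFT},
\begin{equation}\label{eq:renyi}
D(\mu\|\sigma)\le\frac{\alpha}{\alpha-1}\log\|\mu\|_{\alpha,\sigma}.
\end{equation}
We also need two inequalities for matrices $x,y$, from \cite{McC} and \cite{BCL} respectively:
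\begin{align}
\|x+y\|_r^r+\|x-y\|_r^r&\le2\|x\|_r^r+2\|y\|_r^r &&(1\le r\le2),\label{eq:mccarthy}\\
\|x+y\|_r^2+\|x-y\|_r^2&\le2\|x\|_r^2+2(r-1)\|y\|_r^2 &&(r\ge2).\label{eq:bcl}
\end{align}

The entropy cost of adding $Z\ge0$ to $\sigma$ is
\[
\cE(Z):=\Tr\big[(\sigma+Z)\big(\log(\sigma+Z)-\log\sigma\big)-Z\big].
\]

\begin{lemma}\label{lem:E}
The function $\cE$ is convex, and $0\le Z\le Z'$ implies $\cE(Z)\le\cE(Z')$. If $z:=\Tr Z>0$, then
\begin{align}
\cE(Z)&\le z\,D(Z/z\,\|\,\sigma)+z^2,\label{eq:E1}\\
\cE(Z)&\le\frac2{\alpha-1}\|Z\|_{\alpha,\sigma}^\alpha .\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Convexity follows from that of $x\log x$. The derivative of $\cE$ at $Z$ in a direction $M\ge0$ is $\Tr M(\log(\sigma+Z)-\log\sigma)$. It is nonnegative because the logarithm is operator monotone. Next,
\begin{equation}\label{eq:Enorm}
\cE(Z)=(1+z)\,D\Big(\frac{\sigma+Z}{1+z}\,\Big\|\,\sigma\Big)+(1+z)\log(1+z)-z .
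\end{equation}
Convexity of $D$ and $\log(1+z)\le z$ give \eqref{eq:E1}.

For \eqref{eq:E2}, put $x:=\sigma^{1/\alpha}$ and $y:=\sigma^{-s}Z\sigma^{-s}$. By \eqref{eq:Enorm}, \eqref{eq:renyi} and $\log\xi\le\xi-1$,
\[
\cE(Z)\le\frac{1+z}{\alpha-1}\log\frac{\|x+y\|_\alpha^\alpha}{1+z}-z\le\frac{\|x+y\|_\alpha^\alpha-1-\alpha z}{\alpha-1}.
\]
H\"older's inequality gives $\|x-y\|_\alpha\ge|\Tr x^{\alpha-1}(x-y)|=|1-z|$, so $\|x-y\|_\alpha^\alpha\ge1-\alpha z$. Now \eqref{eq:mccarthy} yields $\|x+y\|_\alpha^\alpha\le1+\alpha z+2\|y\|_\alpha^\alpha$.
\end{proof}

For $A>0$ consider the Bogoliubov--Kubo--Mori quadratic form
\[
g_A(M):=\int_0^\infty\Tr\big[M^*(A+r)^{-1}M(A+r)^{-1}\big]\dd r .
\]
We use it as in \cite{GR}. Since the inverse is operator decreasing and $g_{cA}=c^{-1}g_A$,
\begin{equation}\label{eq:gmono}
A\le cA'\quad\Longrightarrow\quad g_{A'}\le c\,g_A .
\end{equation}
Moreover $g_A$ is the Hessian of $\Tr A\log A$. Taylor's formula therefore gives, for $A\ge0$,
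\begin{equation}\label{eq:taylor}
\Tr\big[A(\log A-\log\sigma)-A+\sigma\big]=\int_0^1(1-x)\,g_{(1-x)\sigma+xA}(A-\sigma)\dd x .
\end{equation}

\begin{lemma}\label{lem:three}
With the notation of \eqref{eq:X12} and \eqref{eq:rho},
\begin{equation}\label{eq:three}
D(\rho\|\sigma)\le8\,(\mathrm{I}+\mathrm{II}+\mathrm{III}),
\end{equation}
where
\[
\mathrm{I}:=g_\sigma(R),\qquad \mathrm{II}:=\cE\big(\varrho[2X_1\Omega]\big),\qquad \mathrm{III}:=\cE\big(\varrho[2X_2\Omega]\big).
\]
Furthermore, in an eigenbasis of $\sigma$ with eigenvalues $\sigma_a$, every matrix $Y$ satisfies
\begin{equation}\label{eq:gY}
g_\sigma(Y\sigma)\le\sum_{a,b}|Y_{ab}|^2\,\sigma_b\,\big(1+|\log\sigma_a-\log\sigma_b|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=\varrho[X\Omega]$ and $\rho_x:=(1-x)\sigma+x\rho$. Since $X\Omega=(\Omega+X\Omega)-\Omega$, we have $Z\le2\rho+2\sigma$. Hence
\[
\sigma\le\frac{\rho_x}{1-x},\qquad \sigma+\frac x2Z\le\frac{2\rho_x}{1-x}.
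\]
By \eqref{eq:rho}, \eqref{eq:taylor} and \eqref{eq:gmono},
\begin{align*}
D(\rho\|\sigma)&\le2\int_0^1(1-x)\big(g_{\rho_x}(R+R^*)+g_{\rho_x}(Z)\big)\dd x\\
&\le2g_\sigma(R+R^*)+8\int_0^{1/2}g_{\sigma+xZ}(Z)\dd x\;\le\;8g_\sigma(R)+16\,\cE(Z).
\end{align*}
The last step uses $g_\sigma(R^*)=g_\sigma(R)$ and \eqref{eq:taylor} with $A=\sigma+Z$. Since $Z\le\frac12\varrho[2X_1\Omega]+\frac12\varrho[2X_2\Omega]$, monotonicity and convexity of $\cE$ give \eqref{eq:three}.

For the last claim put $\xi_{ab}:=\log\sigma_b-\log\sigma_a$. Evaluating the integral which defines $g_\sigma$ gives
\[
g_\sigma(Y\sigma)=\sum_{a,b}|Y_{ab}|^2\,\sigma_b\,\frac{\xi_{ab}}{1-\e^{-\xi_{ab}}},
\]
and the fraction is at most $1+|\xi_{ab}|$.
\end{proof}

To apply \eqref{eq:E2} we need to estimate the norm
\[
\fn(\Phi):=\|\sigma^{-s}\hat\Phi\|_{2\alpha}=\|\varrho[\Phi]\|_{\alpha,\sigma}^{1/2}.
\]
It is invariant under unitaries acting on the particles in $J$. A particle of $K$ in the state $\varphi$ contributes the factor $\|\gamma^{-s}\hat\varphi\|_{2\alpha}=1$. The next lemma is a form of the martingale convexity inequality of \cite{RX}.

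\begin{lemma}\label{lem:mart}
For $S\subset K$ let $\Phi_S:=\prod_{i\in S}q_i\prod_{i\in K\setminus S}p_i\,\Phi$. Then
\[
\fn(\Phi)^2\le\sum_{S\subset K}6^{|S|}\,\fn(\Phi_S)^2 .
\]
\end{lemma}

\begin{proof}
We first show that $\fn(p_i\Phi)\le\fn(\Phi)$ for $i\in K$. Write $p_i\Phi=\varphi\otimes\Phi'$ and $\sigma=\gamma\otimes\sigma'$, so that $\fn(p_i\Phi)=\|\sigma'^{-s}\hat\Phi'\|_{2\alpha}$. Let $r'$ be the exponent dual to $2\alpha$. Then $(1+2s)r'=2$, hence $\|\gamma^s\hat\varphi\|_{r'}=1$. For every matrix $M$,
\[
\big|\Tr\big[M^*\sigma'^{-s}\hat\Phi'\big]\big|=\big|\Tr\big[(\gamma^s\hat\varphi\otimes M)^*\sigma^{-s}\hat\Phi\big]\big|\le\|M\|_{r'}\,\fn(\Phi),
\]
which proves the claim. In particular $\fn(p_i\Phi-q_i\Phi)\ge\fn(p_i\Phi)$. By \eqref{eq:bcl} with $r=2\alpha\le4$,
\[
\fn(\Phi)^2\le\fn(p_i\Phi)^2+6\,\fn(q_i\Phi)^2 .
\]
Apply this successively for $i=1,\dots,k$.
\end{proof}

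\subsection{The closed case.}\label{sec:closed}

Constants may now also depend on $C_*$ and $\alpha$.

\paragraph{Reduction to finite dimension.} Let $\Pi_n=\Pi_n(\gamma_0)$, with $n$ so large that $z_n:=\Tr\Pi_n\gamma_0\ge\frac12$. In \eqref{eq:wclosed} we replace $\fh$ by $\Pi_n\fh$, the state $\gamma_0$ by $\gamma:=\Pi_n\gamma_0/z_n$, and $W_\tau$ by $W_{\tau,n}:=\Pi_n^{\otimes2}W_\tau\Pi_n^{\otimes2}$, and we center with respect to $\gamma$. As $n\to\infty$, the state $\gamma$ tends to $\gamma_0$ in trace norm. The new operators $w_\tau$, extended by zero, are uniformly bounded and converge strongly to the old ones. By the Dyson series the same holds for $U(t)$, so $\rho$ and $\sigma$ converge in trace norm. By lower semicontinuity it suffices to prove $D(\rho\|\sigma)\le C\theta^\alpha$ for the truncated model, uniformly in $n$.

We record what the assumptions give for this model. The map $[\log\gamma\otimes1,\cdot\,]$ commutes with $E_2$, and its composition with $E_1$ vanishes in either order. Conjugating (LC) with $u_\tau^{\otimes2}$, we see that
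\begin{equation}\label{eq:LCw}
[\log\gamma\otimes1,w_\tau]\ \text{ is centered and has norm at most }2C_* .
\end{equation}
By symmetry the same holds for the second factor. Next we claim that
\begin{equation}\label{eq:Rw}
\fn\big((w_\tau)_{ij}\,\Omega_K\otimes\chi\big)\le C\|\chi\|\qquad\text{for }i\in K,\ j\in J,\ \chi\in\fk^{\otimes|J|}.
\end{equation}
Let $\|\chi\|=1$, and let $\nu$ be the reduced density matrix of $\chi$ on the $\fh$-factor of particle $j$. Write $w_\tau=M-E_2M-E_1(1-E_2)M$ with $M=W_{\tau,n}$. The term $M$ is bounded by (R$_\alpha$), because
\[
\Tr_2\big(M(\gamma\otimes\nu)M\big)\le2\,\Pi_n\Tr_2\big(W_\tau(\gamma_0\otimes\nu)W_\tau\big)\Pi_n .
\]
The term $E_2M$ does not act on particle $j$, so we may take this particle in the state $\varphi$. Then $(E_2M)(\varphi\otimes\varphi)=p_2M(\varphi\otimes\varphi)$, and a projection on a traced factor can only decrease $\varrho[\cdot]$. So this term obeys the same bound. The last term acts only on particle $j$ and contributes at most $2\|W\|$. This proves \eqref{eq:Rw}.

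The operators $U_J$, $X$, $X_1$, $X_2$ act on $\fh^{\otimes N}$ only. For such an operator $M$ we have $\|M\Omega\|=\|M\Sigma^{1/2}\|_2$, where $\Sigma:=\gamma^{\otimes N}$. Consider the derivation $\delta(M):=[\log\Sigma,M]$. By \eqref{eq:LCw} and Lemma \ref{lem:count}, applying $\delta$ to $G$, $G_J$, $G_K$ or $G_{KJ}$ preserves its bound. Also
\[
\delta(U_J(t))=-\ii\int_0^tU_J(t)U_J(\tau)^*\,\delta(G_J(\tau))\,U_J(\tau)\dd\tau\prec1,
\]
and likewise $\delta(U)\prec1$. The Leibniz rule in \eqref{eq:duhamel} and \eqref{eq:X12} now gives
\begin{equation}\label{eq:delta}
\delta(X)\prec\theta^{1/2},\qquad \delta(X_2)\prec\theta .
\end{equation}

\paragraph{The term I.} Let $E(M):=\Tr_J\big(M(1\otimes\gamma^{\otimes|J|})\big)$. This map satisfies $\|E(M)\sigma^{1/2}\|_2\le\|M\Omega\|$ and $[\log\sigma,E(M)]=E(\delta(M))$. We have $R=Y\sigma$ with
\[
Y=E(X)=b_0(K)+E(X_2),\qquad [\log\sigma,Y]=[\log\gamma,b_0](K)+E(\delta(X_2)).
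\]
By \eqref{eq:b0} and \eqref{eq:LCw}, the operator $[\log\gamma,b_0]$ is centered and has norm at most $C/N$. Hence $Y\sigma^{1/2}$ and $[\log\sigma,Y]\sigma^{1/2}$ both have Hilbert--Schmidt norm at most $C\theta$. By \eqref{eq:gY} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:I}
\mathrm{I}\le C\theta^2 .
\end{equation}

\paragraph{The term II.} Fix $\tau$ and let $\Psi:=U_J(\tau)\Omega_J$. For $i\in K$ put
\[
\Xi_i:=\sum_{j\in J}(w_\tau)_{ij}\,\Omega_K\otimes\Psi .
\]
We claim that $\fn(\Xi_i)\le C\sqrt N$. Insert $\Psi=q_j\Psi+p_j\Psi$ in the $j$-th term. By \eqref{eq:Rw}, the terms with $q_j$ contribute at most
\[
C\sum_{j\in J}\|q_j\Psi\|\le C\sqrt N\,\|\Psi\|_{(1/2)} .
\]
Let $\Theta$ be the sum of the terms with $p_j$. For $S\subset J$, let $\Psi^S$ and $\Theta^S$ denote the components with $q_j=1$ for $j\in S$ and $q_j=0$ for $j\in J\setminus S$. Since $w_\tau$ is centered,
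\[
\Theta^S=\sum_{j\in S}(w_\tau)_{ij}\,\Omega_K\otimes\Psi^{S\setminus\{j\}} .
\]
These components lie in orthogonal subspaces of the traced factors, so $\varrho[\Theta]=\sum_S\varrho[\Theta^S]$. By \eqref{eq:Rw},
\[
\fn(\Theta)^2\le\sum_S\fn(\Theta^S)^2\le C\sum_S|S|\sum_{j\in S}\|\Psi^{S\setminus\{j\}}\|^2\le CN\|\Psi\|_{(1/2)}^2 .
\]
Since $U_J\prec1$, the claim follows.

Among the particles of $K$, exactly the $i$-th one is excited in $\Xi_i$. Lemma \ref{lem:mart} therefore gives
\[
\fn(G_{KJ}U_J\Omega)^2\le\frac{6}{(N-1)^2}\sum_{i\in K}\fn(\Xi_i)^2\le C\theta .
\]
Integrating over $\tau$ we obtain $\fn(X_1\Omega)^2\le C\theta$. By \eqref{eq:E2},
\begin{equation}\label{eq:II}
\mathrm{II}\le C\theta^\alpha .
\end{equation}

\paragraph{The term III.} Here (R$_\alpha$) is not used. Let $M:=2X_2$ and $z:=\|M\Omega\|^2\le C\theta^2$. We may assume $z>0$. The density matrices
\[
\mu:=z^{-1}M\Sigma M^*,\qquad \mu':=z^{-1}\Sigma^{1/2}M^*M\Sigma^{1/2}
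\]
have the same eigenvalues, and hence the same von Neumann entropy. Therefore
\[
z\,D(\mu\|\Sigma)-z\,D(\mu'\|\Sigma)=-\Tr\big(\Sigma M^*\delta(M)\big)\le\|M\Omega\|\,\|\delta(M)\Omega\| .
\]
Put $y:=\|M^*M\Omega\|$. By \eqref{eq:renyi} with exponent $2$ and the inequality $2\log\xi\le\xi$,
\[
z\,D(\mu'\|\Sigma)\le z\log\frac{\Tr\big[(M^*M\Sigma^{1/2})^2\big]}{z^2}\le2z\log\frac yz\le y .
\]
Since $\varrho[M\Omega]=z\Tr_J\mu$, monotonicity of $D$ and \eqref{eq:E1} give
\begin{equation}\label{eq:III}
\mathrm{III}\le\|M\Omega\|\,\|\delta(M)\Omega\|+\|M^*M\Omega\|+\|M\Omega\|^4\le C\theta^2 .
\end{equation}
The last step follows from \eqref{eq:orders} and \eqref{eq:delta}. Inserting \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} into \eqref{eq:three} proves Theorem \ref{thm:closed}. \qed

\subsection{The open case.}\label{sec:open}

Now $\alpha=2$, and constants may depend on $\lambda$.

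\paragraph{Reduction to a unitary evolution.} Fix $t$ with $\gamma_t\ge\lambda$, and let $\ell$ be a large integer. In \eqref{eq:many} and \eqref{eq:hartree} we delete $\cD$, and instead apply the channel $\e^{t\cD/\ell}$ to every particle at the times $t/\ell,2t/\ell,\dots,t$. This is the Lie--Trotter splitting of two ordinary differential equations with smooth vector fields on compact invariant sets. It converges as $\ell\to\infty$ for fixed $N$. It therefore suffices to prove \eqref{eq:open} for the modified evolutions, uniformly in $\ell$, assuming that the modified Hartree state $\gamma$ at time $t$ satisfies $\gamma\ge\lambda':=\lambda/2$.

Let $\fe$ consist of a copy of $\fh$, which purifies $\gamma_0$, and of $\ell$ finite-dimensional ancillas in pure states. By Stinespring's theorem, each application of the channel is realized by a unitary on $\fh$ and a fresh ancilla. Let $u_\tau$ be the one-particle evolution on $\fk$ which consists of these unitaries and, between them, of the evolution with the modified Hartree Hamiltonian. If $\varphi_0\in\fk$ is the initial vector, then $u_\tau\varphi_0$ purifies the modified Hartree state at time $\tau$. Set
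\[
\varphi:=u_t\varphi_0,\qquad w_\tau:=\big((u_tu_\tau^*)^{\otimes2}\,W\,(u_\tau u_t^*)^{\otimes2}\big)^\circ .
\]
By \eqref{eq:center}, $U(t)\Omega$ purifies the modified $N$-particle state at time $t$. We are thus in the setting of Sections \ref{sec:count} and \ref{sec:entropy}, with $\|w_\tau\|\le4\|W\|$. None of the constants there depends on $\fe$.

\paragraph{The term I.} Let $\eta_n$ be the component of $\eta$ with $n$ excited particles, and define $Y_n$ by $\hat\eta_n\hat\Omega_K^*=Y_n\sigma$. Since $\hat\Omega_K^*\sigma^{-1/2}$ is an isometry, $\|Y_n\sigma^{1/2}\|_2\le\|\eta_n\|$. Moreover, $Y_n$ is a sum of operators each of which acts on $n$ particles only. In a product eigenbasis of $\sigma$, its entry $(Y_n)_{ab}$ thus vanishes unless $|\log\sigma_a-\log\sigma_b|\le n|\log\lambda'|$. By \eqref{eq:gY} and \eqref{eq:eta},
\[
\mathrm{I}^{1/2}\le\sum_ng_\sigma(Y_n\sigma)^{1/2}\le C\sum_n\sqrt{n+1}\,\|\eta_n\|\le C\|\eta\|_{(2)}\le C\theta .
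\]

\paragraph{The terms II and III.} In the notation of Lemma \ref{lem:mart} we have $\fn(\Phi_S)\le\lambda'^{-|S|/4}\|\Phi_S\|$. Indeed, the particles in $K\setminus S$ factor out, and $\|\cdot\|_4\le\|\cdot\|_2$. If exactly $n$ particles of $K$ are excited in $\Phi$, that lemma gives
\begin{equation}\label{eq:hyper}
\|\varrho[\Phi]\|_{2,\sigma}\le\big(6\lambda'^{-1/2}\big)^n\|\Phi\|^2 .
\end{equation}
This applies to $X_1\Omega$ with $n=1$. Hence $\mathrm{II}\le C\theta^2$ by \eqref{eq:orders} and \eqref{eq:E2}.

Let $\Phi_n$ be the component of $2X_2\Omega$ with $n$ excited particles in $K$. By \eqref{eq:orders}, $\|\Phi_n\|\le C\theta(n+1)^{-3}$. Choose weights $c_n$, $0\le n\le k$, proportional to $(n+1)^{-2}$ and with sum one. Put $Z_n:=\varrho[\Phi_n/c_n]$. Then
\[
\varrho[2X_2\Omega]\le\sum_nc_nZ_n,\qquad z_n:=\Tr Z_n\le C\theta^2(n+1)^{-2}.
\]
By \eqref{eq:hyper} and \eqref{eq:renyi}, $D(Z_n/z_n\|\sigma)\le Cn$ whenever $z_n>0$. Lemma \ref{lem:E} gives
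\[
\mathrm{III}\le\sum_nc_n\,\cE(Z_n)\le\sum_nc_n\,(Cnz_n+z_n^2)\le C\theta^2 .
\]
Together with \eqref{eq:three}, this proves Theorem \ref{thm:open}. \qed

\section{Proof of Theorem \ref{thm:lower}}

We use the setting of Section \ref{sec:count} with the choice \eqref{eq:wclosed}; no truncation is needed. Both parts follow from \eqref{eq:variational} with a suitable quadratic observable. If an operator $A$ changes $\cN$ by at most two and $\|P_nAP_n\|\le C(n+1)$ for all $n$, then
\begin{equation}\label{eq:moments}
|\langle\Omega,A^r\Omega\rangle|\le\|P_{2r}AP_{2r}\|^r\le(3\e C)^r\,r!\qquad(r\ge1).
\end{equation}

\subsection{Proof of part (1).}

The trace class operator $M_\tau:=-\ii[w_\tau,\gamma_0\otimes\gamma_0]$ is self-adjoint and exchange symmetric, and its partial traces vanish. By assumption $M_0\ne0$. By polarization there is a bounded self-adjoint $b$ on $\fh$ such that the continuous function $\kappa(\tau):=\Tr M_\tau(b\otimes b)$ satisfies $\kappa(0)\ne0$. Subtracting a constant from $b$ does not change $\kappa$, so we may take $b$ centered. Let
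\[
A_I:=|I|^{-1}(b\otimes b)(I,I),\qquad f(t):=\langle U(t)\Omega,A_{[N]}U(t)\Omega\rangle .
\]
Then $f(0)=0$. Since $A_{[N]},G,U\prec1$, two iterations of Duhamel's formula give, uniformly in $N$,
\[
f(t)=\int_0^t\langle\Omega,\ii[G(\tau),A_{[N]}]\Omega\rangle\dd\tau+O(t^2)=\int_0^t\kappa(\tau)\dd\tau+O(t^2).
\]
Here we used that $\langle\Omega,(w_\tau)_{ij}b_lb_m\Omega\rangle=0$ unless $\{l,m\}=\{i,j\}$. Hence $ct\le|f(t)|\le Ct$ for small $t$.

By permutation symmetry, $x:=\Tr\rho A_K=\frac{k-1}{N-1}f(t)$. For $k\ge2$ this gives $|x|\ge ct\theta/2$. By \eqref{eq:block}, \eqref{eq:moments} and $\Tr\sigma A_K=0$, we have $\Tr\sigma\e^{yA_K}\le1+Cy^2$ for small $|y|$, uniformly in $k$. Thus \eqref{eq:variational} yields $D_{N,k}(t)\ge xy-Cy^2$. Choosing $y$ to be a small fixed multiple of $x$ finishes the proof. \qed

\subsection{Proof of part (2).}

Let $(e_l)_{l\in\Z}$ be the Fourier basis and $v_n:=\e^{-a|n|}$. Constants may depend on $t$, $a$, $\beta$ and $\gamma_0$, but not on $n$, $k$ or $N$. We have $W^{\gamma_0}=0$, so $\gamma_\tau=\gamma_0$, $u_\tau=\e^{-\ii\tau h}$ and
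\[
w_\tau=\sum_{n\ne0}v_n\,T_n(\tau)\otimes T_{-n}(\tau),\qquad T_n(\tau)e_l:=\e^{\ii\tau(n^2+2nl)}e_{l+n}.
\]
We test with the occupation number of a collective mode of large momentum $n\ge2$. Let
\[
b:=|e_0\rangle\langle e_n|,\qquad B:=k^{-1/2}\,b(K),
\]
and let $F_t$ be as in Lemma \ref{lem:linear} with $J=[N]$.

\paragraph{The mode is almost empty in $\sigma$.} We have $B\sigma=(\lambda_n/\lambda_0)\sigma B$. Hence, for $r\ge1$,
\[
\Tr\sigma(B^*B)^r=\frac{\lambda_n}{\lambda_0}\Tr\sigma(BB^*)^r .
\]
By \eqref{eq:block} and \eqref{eq:moments}, $\Tr\sigma\e^{cB^*B}\le1+C\lambda_n$ for a small $c>0$. Next, $b([N])$ is $N/k$ times the average of $b(I)$ over all sets $I$ with $|I|=k$. By permutation symmetry and the triangle inequality, $\|F_t(b)\|\le(N/k)\|b(K)U(t)\Omega\|$. Thus \eqref{eq:variational} gives
\begin{equation}\label{eq:test}
D_{N,k}(t)\ge c\Tr\rho B^*B-C\lambda_n\ge c\,\theta\,\frac{\|F_t(b)\|^2}{N}-C\lambda_n .
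\end{equation}

\paragraph{The dynamics populates the mode.} If a bounded operator $b'$ lowers the momentum by $n$, then
\[
L_\tau b'=\ii v_n\Tr\big(\gamma_0[T_n(\tau),b']\big)\,T_{-n}(\tau).
\]
This operator again lowers the momentum by $n$, and its norm is at most $2v_n\|b'\|$. In particular $b_1:=\int_0^tL_\tau b\dd\tau$ is given by
\[
b_1e_l=\ii v_n(\lambda_n-\lambda_0)\Big(\int_0^t\e^{2\ii\tau n(n-l)}\dd\tau\Big)\,e_{l-n}.
\]
For centered $b'$ we have $\|b'([N])\Omega\|^2=N\Tr\gamma_0b'^*b'$, and $\|F_\tau(b')\|\le C\sqrt N\|b'\|$ by Lemma \ref{lem:count}. Applying \eqref{eq:linear} first to $b$ and then to $L_\tau b$, we find
\[
\frac{\|F_t(b)\|}{\sqrt N}\ge(\Tr\gamma_0b_1^*b_1)^{1/2}-\sqrt{\lambda_n}-Cv_n^2-\frac{C}{\sqrt N}.
\]
Let $\zeta_{n,l}:=\e^{2\ii tn(n-l)}$. For large $n$ and $l\in\{0,1\}$, the first term on the right is at least $c\,v_nn^{-2}|\zeta_{n,l}-1|$. Since
\[
\zeta_{n+1,0}\,\overline{\zeta_{n+1,1}}\;\overline{\zeta_{n,0}}\,\zeta_{n,1}=\e^{2\ii t},
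\]
one of these four numbers has distance at least $|\sin t|/2>0$ from $1$. Hence, of any two consecutive large integers, at least one satisfies
\begin{equation}\label{eq:populate}
\frac{\|F_t(b)\|}{\sqrt N}\ge c\,\frac{v_n}{n^2}-\sqrt{\lambda_n}-Cv_n^2-\frac{C}{\sqrt N}.
\end{equation}

\paragraph{Choice of the momentum.} Let $\ell:=\log(1/\theta)$, and let $n_0$ be the smallest integer with $\e^{(\beta-2a)n_0}\ge\ell^5/\theta$. Choose $n\in\{n_0,n_0+1\}$ so that \eqref{eq:populate} holds. As $\theta\to0$,
\[
n\asymp\ell,\qquad v_n^2\asymp(\theta\ell^{-5})^{\alpha_*-1},\qquad \lambda_n\le C_0\,\theta\,\ell^{-5}v_n^2 .
\]
Since $1/N\le\theta$ and $\alpha_*<2$, the last three terms in \eqref{eq:populate} are $o(v_nn^{-2})$. Also $\lambda_n=o(\theta v_n^2n^{-4})$. For small $\theta$, \eqref{eq:test} therefore gives
\[
D_{N,k}(t)\ge c\,\theta\,v_n^2\,n^{-4}\ge c'\,\theta^{\alpha_*}\ell^{-9},
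\]
which is \eqref{eq:lower}.

Finally, let $\gamma_0$ be a multiple of $\e^{-\beta\sqrt{1-\Delta}}$. Then $\|\gamma_0^{-s}\e^{\ii nx}\gamma_0^s\|\le\e^{s\beta|n|}$. Theorem \ref{thm:data} applies with $\omega=\gamma_0$ whenever $s\beta<a$, that is, whenever $\alpha<\alpha_*$. The last assertion now follows from \eqref{eq:closed} and \eqref{eq:lower}. \qed

\appendix

\section{Proof of Theorem \ref{thm:data}}\label{app:data}

For a bounded operator $A$ put $|A|_\omega:=\|\omega^{-s}A\omega^s\|$. This is the best constant in
\[
|\langle\omega^{-s}f,A\omega^sg\rangle|\le|A|_\omega\|f\|\|g\|,\qquad f\in\operatorname{Ran}\omega^s,\ g\in\fh .
\]
Hence $|\cdot|_\omega$ obeys the triangle inequality for weak integrals. It is also submultiplicative, and $|\e^{\ii th}|_\omega=1$. The mean field $W^{\gamma_t}$ is an average of the operators $v_y$, so $|W^{\gamma_t}|_\omega\le C$. The Dyson series gives $|u_t|_\omega,|u_t^*|_\omega\le\e^{Ct}$. Therefore the self-adjoint operators $A:=u_t^*v_yu_t$ satisfy $|A|_\omega\le C_T$, uniformly in $y$ and $t\le T$.

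Since $2s\le1$, the function $x^{2s}$ is operator monotone. Thus $c^{2s}\omega^{2s}\le\gamma_0^{2s}\le c^{-2s}\omega^{2s}$, which means that $\gamma_0^{-s}\omega^s$ and $\omega^{-s}\gamma_0^s$ are everywhere defined and bounded. It follows that $\|\gamma_0^{-s}A\gamma_0^s\|\le C_T$, or equivalently
\begin{equation}\label{eq:modular}
\|\gamma_t^{-s}v_y\gamma_t^s\|\le C_T .
\end{equation}

The operator $\Tr_2(W(\gamma_t\otimes\nu)W)$ is the average of $v_y\gamma_tv_y$ with respect to the position distribution of $\nu$. By \eqref{eq:modular} and $1-2s=1/\alpha$,
\[
\|v_y\gamma_tv_y\|_{\alpha,\gamma_t}\le\|\gamma_t^{-s}v_y\gamma_t^s\|^2\,\|\gamma_t^{1/\alpha}\|_\alpha\le C_T^2 .
\]
This proves (R$_\alpha$).

For (LC), let $\Pi_n=\Pi_n(\gamma_t)$ and consider the entire function $z\mapsto\gamma_t^{-z}\Pi_nv_y\Pi_n\gamma_t^z$. It is bounded on the strip $|\operatorname{Re}z|\le s$. By \eqref{eq:modular} and its adjoint, its norm is at most $C_T$ on both boundary lines, and hence in the whole strip. Cauchy's estimate at $z=0$ gives
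\[
\|[\log\gamma_t,\Pi_nv_y\Pi_n]\|\le C_T/s .
\]
The commutator in (LC) is the direct integral of these operators over $y$, so it has the same bound. \qed

\end{document}
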